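\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ci}{\perp\!\!\!\perp}
\newcommand{\hz}{\hat z}

\title{Max-linear and max-stable models\\ generated by recursive structural equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which max-linear models, and which max-stable distributions, are generated by a
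recursive structural equation model on a given directed acyclic graph, when the structural functions
are arbitrary. For a max-linear model with any rectangular coefficient matrix and atom-free noise,
the answer is a finite set of max-times conditions. They take the place of the fixed point equation
of Gissibl and Kl\"uppelberg. For a max-stable distribution with any exponent measure, we prove that
conditional independence is equivalent to separation in a graph attached to the conditioning value.
It follows that conditional independence among max-stable variables is a pairwise property and depends
only on the null sets of the exponent measure. If there is a density, it is completely described by
the graph of pairwise dependence.
\end{abstract}

\section{Introduction}\label{s1}

Directed graphical models encode conditional independence by a directed acyclic graph (DAG); see
Lauritzen \cite{L}. They are usually built from a recursive structural equation model (SEM). On a DAG
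$\D$ with nodes $V=\{1,\dots,d\}$ such a model reads
\begin{equation}\label{sem}
X_i=f_i(\X_{\pa(i)},N_i),\qquad i\in V,
\end{equation}
with measurable functions $f_i$ and independent $N_1,\dots,N_d$. We say that a random vector $\X$ is
\emph{generated on} $\D$ if it has the distribution of some model \eqref{sem}. Number the nodes so that
parents precede their children, and put $\pr(i)=\{1,\dots,i-1\}\setminus\pa(i)$. Then $\X$ is generated
on $\D$ if and only if
\begin{equation}\label{mar}
X_i\ci \X_{\pr(i)}\mid \X_{\pa(i)},\qquad i\in V.
\end{equation}
Indeed, \eqref{sem} implies \eqref{mar} because $N_i$ is independent of $X_1,\dots,X_{i-1}$. For the
converse, take $N_i$ uniform and $f_i$ a conditional quantile function.

For extreme risks the basic example is the \emph{max-linear (ML) model}
\begin{equation}\label{ml}
X_i=\bigvee_{r=1}^m b_{ri}Z_r,\qquad i\in V.
\end{equation}
Here $B=(b_{ri})$ is a non-negative $m\times d$ matrix without zero columns, and the noise variables
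$Z_1,\dots,Z_m$ are independent with support $\R_+=[0,\infty)$. Gissibl and Kl\"uppelberg \cite{GK}
treat the case where $m=d$ and the sign pattern of $B$ is the reachability matrix of $\D$. Their
Theorem~4.2 states that $\X$ is a \emph{recursive ML model} on $\D$, meaning that
$X_i=\bigvee_{k\in\pa(i)}c_{ki}X_k\vee c_{ii}Z_i$ with positive weights, if and only if
\begin{equation}\label{fpe}
B=A\vee B\odot A_0,\qquad A=\mathrm{diag}(b_{11},\dots,b_{dd}),\quad
A_0=\Big(\frac{b_{ki}}{b_{kk}}\mathbf 1_{\pa(i)}(k)\Big)_{k,i\in V},
\end{equation}
where $\odot$ is the max-times matrix product. They also find the smallest DAG $\D^B$ carrying such a
representation. In this theorem the noise of the SEM is the vector $Z$ from \eqref{ml}. The condition
\eqref{fpe} is not necessary for $\X$ to be generated on $\D$, not even on the diamond DAG
(Example~\ref{ex:diamond}).

Later work has described conditional independence in two separate classes. For recursive ML models this
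was done by Am\'endola, Kl\"uppelberg, Lauritzen and Tran \cite{AKLT}, using $*$-separation and a
tropical eigenvalue condition; see \cite{AHN,BFHN} for further developments and \cite{KDK} for hidden
nodes. For max-stable vectors with a positive continuous density, Papastathopoulos and Strokorb
\cite{PS} showed that conditional independence implies independence. In addition, Dombry and \'Eyi-Minko
\cite{DE14} proved that a stationary max-stable Markov chain is max-autoregressive up to time reversal.
We know of no criterion for general matrices $B$ or general max-stable laws. The extremal graphical
models of \cite{EH,EIS} use a different notion, which by \cite{BR} is conditional independence of
the underlying Poisson processes and not of their maxima.

In this paper we give necessary and sufficient conditions for conditional independence, and hence for
being generated on $\D$, in both general settings.

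For an ML model with atom-free noise and \emph{any} matrix $B$, we show that there are exactly two
obstructions, which we call forks and colliders. Both are explicit conditions on one or two rows of $B$
(Theorem~\ref{thm:ML}). Forks are obstructions also when the noise has atoms. As a consequence, $\D^B$ has
the minimum number of edges among the DAGs of all recursive SEMs for $\X$.

For \emph{any} max-stable vector we attach a graph to every value $x$ of the conditioning variables. We
show that, for almost every $x$, conditional independence is equivalent to separation in this graph
(Theorem~\ref{thm:MS}). No assumption is made on the exponent measure. The difficulty lies in necessity:
different routes through the conditioning set contribute dependence of opposite signs, and we have to
prove that they never cancel. The criterion extends the theorem of \cite{PS} to all densities, and in that
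case it identifies every conditional independence (Theorem~\ref{thm:ac}). Examples show that the criteria
fail for noise with atoms and for max-infinitely divisible laws; we do not characterize these two cases.

We use several earlier ideas. The description of conditional distributions by hitting scenarios is due
to Wang and Stoev \cite{WS} and Dombry and \'Eyi-Minko \cite{DE13}. Forks, colliders and the context graph
are modelled on the $*$-connecting paths and the source DAG of \cite{AKLT}. The comparison of exponential
and polynomial growth under scaling comes from \cite{PS}. Switching two partitions along the components of
their union is a device familiar from monomer-dimer systems \cite{HL}.

Section~\ref{s2} deals with conditional distributions of ML models, and Section~\ref{s3} turns them into
conditions on $B$. In Section~\ref{s4} we study the hitting partition of a max-stable model.
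Section~\ref{s5} contains the general criterion, and Section~\ref{s6} makes it explicit for one
conditioning node and for densities. Two measure-theoretic lemmas are proved in the Appendix.

\smallskip
Some conventions apply everywhere. The sets $I,J,K\subseteq V$ are disjoint, and $K$ may be empty. We
write $\rho$ for the law of $\X_K$, and ``almost every $x$'' refers to $\rho$. The conditional law given
$\X_K=x$ is $\PP_x$, and $\ell_i=\ell_i(x)$ is the essential infimum of $X_i$ under $\PP_x$. Inequalities
between vectors, including strict ones, hold in every component. The $r$-th row of $B$ is $b_r$. An empty
maximum is $0$, an empty minimum is $\infty$, and $0\cdot\infty=0$.

\section{Conditional distributions of a max-linear model}\label{s2}

The diamond DAG already shows the difference between \eqref{mar} and \eqref{fpe}.

\begin{example}[A recursive SEM which is not a recursive ML model]\label{ex:diamond}
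Let $\D$ have the edges $1\to2$, $1\to3$, $2\to4$, $3\to4$. After rescaling node and noise variables,
every ML model with the corresponding sign pattern is
\[
X_1=Z_1,\quad X_2=Z_1\vee Z_2,\quad X_3=Z_1\vee Z_3,\quad X_4=bZ_1\vee\theta_2Z_2\vee\theta_3Z_3\vee Z_4 .
\]
Equation \eqref{fpe} says that $b=\theta_2\vee\theta_3$. Suppose instead that $b<\theta_2=\theta_3=1$ and
that the noise is atom-free. On $\{X_2\ne X_3\}$ we have $X_4=X_2\vee X_3\vee Z_4$, and on $\{X_2=X_3\}$ we
have $X_1=X_2$ almost surely. Hence $X_4\ci X_1\mid (X_2,X_3)$. Since also $X_3\ci X_2\mid X_1$, the vector
$\X$ is generated on $\D$.
\end{example}

Now let $\X$ be as in \eqref{ml} and fix $K$. For $x\in\R_+^K$ put
\[
\hz_r=\bigwedge_{k\in K:\,b_{rk}>0}\frac{x_k}{b_{rk}},\qquad
H_r=\{k\in K: b_{rk}>0,\ b_{rk}\hz_r=x_k\}.
\]
With $x=\X_K$ we have $Z_r\le\hz_r$ for all $r$. Let $S=\{r:Z_r=\hz_r\}$ and $Y=\bigvee_{r\in S}\hz_rb_r$.
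For $c\in K$ let $\nu_c$ be the sum of the laws of $b_{rc}Z_r$ over all $r$ with $b_{rc}>0$, and let $g_{rc}$ be the
$\nu_c$-density of the law of $b_{rc}Z_r$. For noise with Lebesgue densities the next lemma is due to
\cite{WS}.

\begin{lemma}\label{lem:cond}
The following holds for almost every $x$.
\begin{enumerate}
\item[(a)] Under $\PP_x$, $\X$ has the law of $Y\vee\bigvee_r Z_r'b_r$. Here $Y,Z_1',\dots,Z_m'$ are
independent, $Y$ takes finitely many values, and $Z'_r$ has the law of $Z_r$ given $Z_r<\hz_r$ (with $Z_r'=0$ if
$\hz_r=0$).
\item[(b)] Let the noise be atom-free. Then the maximal non-empty sets among $H_1,\dots,H_m$ form a
partition of $K$. The set $S$ consists of one row $r(\beta)$ for each block $\beta$, and these rows are independent under
$\PP_x$. For every $c\in\beta$, we have $\PP_x(r(\beta)=r)>0$ if and only if $H_r=\beta$ and $g_{rc}(x_c)>0$.
We then call $r$ \emph{eligible} for $\beta$.
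\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a set $S_0$ of rows, and compute $\hz$ from $x=(\bigvee_{r\in S_0}Z_rb_r)_K$. Then $S=S_0$ if and
only if $Z_r=\hz_r$ for $r\in S_0$ and $Z_r<\hz_r$ for $r\notin S_0$, and in this case $\X_K=x$. So, given $S$
and $Z_S$, the other noise variables are independent with the stated truncated laws, which depend on
$\X_K$ only. For $r\in S$ the additional term $Z'_rb_r\le \hz_rb_r$ does not change the maximum.

(b) Almost surely each $X_k$ is attained by exactly one row. A row $p\in S$ attains exactly the nodes in
$H_p$, so the sets $H_p$, $p\in S$, partition $K$. If some $H_r$ met both $H_p$ and $H_q$ for different
$p,q\in S$, then $Z_p/Z_q$ would take one of finitely many fixed values. This has probability zero, which proves
the claims on the partition and on $S$.

Now fix the partition, a node $c(\beta)$ in each block, and the ratios $x_k/x_{c(\beta)}$ for $k\in\beta$. There
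are finitely many such choices, and for each of them $x$ is determined by $(x_{c(\beta)})_\beta$. For rows
$r_\beta$ with $H_{r_\beta}=\beta$, the joint density of this vector and of the event
$\{r(\beta)=r_\beta\text{ for all }\beta\}$ with respect to $\bigotimes_\beta\nu_{c(\beta)}$ is
\[
\prod_{r=1}^m \PP(Z_r<\hz_r)\ \prod_\beta \frac{g_{r_\beta c(\beta)}(x_{c(\beta)})}{\PP(Z_{r_\beta}<\hz_{r_\beta})}.
\]
This is of product form in $(r_\beta)$, and the remaining claims follow.
\end{proof}

By part (a), $\ell_i$ is the smallest value of $Y_i$. We say that row $r$ \emph{reaches} $i\notin K$ if
$b_{ri}\hz_r>\ell_i$. For different $i,j\notin K$ consider the conditions
\begin{enumerate}
\item[(i)] no row reaches both $i$ and $j$;
\item[(ii)] no block has an eligible row reaching $i$ and an eligible row reaching $j$.
\end{enumerate}

\begin{lemma}\label{lem:context}
For almost every $x$, independence of $X_i$ and $X_j$ under $\PP_x$ implies (i). If the noise is
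atom-free, then $\X_I$ and $\X_J$ are independent under $\PP_x$ if and only if (i) and (ii) hold for all $i\in I$
and $j\in J$.
\end{lemma}

\begin{proof}
Let $s=\ell_i+\varepsilon$, $t=\ell_j+\varepsilon$, $\varphi_r=\PP_x(b_{ri}Z_r'\le s)$ and
$\psi_r=\PP_x(b_{rj}Z'_r\le t)$, where $\varepsilon>0$. The two events have joint probability $\varphi_r\wedge\psi_r$. So
independence of $X_i$ and $X_j$ gives
\begin{equation}\label{ratio}
\frac{\PP_x(Y_i\le s,\,Y_j\le t)}{\PP_x(Y_i\le s)\,\PP_x(Y_j\le t)}=\prod_{r=1}^m(\varphi_r\vee\psi_r).
\end{equation}
For small $\varepsilon$ the left-hand side is constant. The factors on the right are positive and
non-decreasing in $\varepsilon$. Since the noise has support $\R_+$, the factor of a row reaching both $i$ and $j$ is
strictly increasing for small $\varepsilon$. Hence (i) holds, and the right-hand side equals $1$.

Let the noise be atom-free, and let $a_\beta$ and $a'_\beta$ be the probabilities that $r(\beta)$ reaches $i$ and
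$j$, respectively. By (i), for small $\varepsilon$ the left-hand side of \eqref{ratio} is
\[
\prod_\beta\frac{1-a_\beta-a'_\beta}{(1-a_\beta)(1-a'_\beta)}.
\]
This equals $1$ only if $a_\beta a_\beta'=0$ for all $\beta$, which is (ii).

Conversely, $X_i=X_i\vee\ell_i$ depends only on the $Z'_r$ of rows reaching $i$ and on the $r(\beta)$ of blocks
with an eligible row reaching $i$. Under (i) and (ii), $\X_I$ and $\X_J$ are therefore functions of disjoint
sets of independent variables.
\end{proof}

\section{ML coefficients leading to a recursive SEM}\label{s3}

Our next aim is to remove $x$ from conditions (i) and (ii). For $L\subseteq V$ and $u\in\R_+^d$ with
$u_L>0$ define
\[
h^L_k(u)=\bigvee_{r=1}^m b_{rk}\bigwedge_{l\in L:\,b_{rl}>0}\frac{u_l}{b_{rl}}\ \in(0,\infty].
\]
This is the supremum of the values of $X_k$ that are compatible with $\X_L\le u_L$. In particular, if a multiple $y$ of a row
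satisfies $y_L\le u_L$, then $h_k^L(u)\ge y_k$.

\begin{definition}\label{def:fc}
Let $i,j\notin K$ be different nodes.
\begin{enumerate}
\item[(a)] A row $p$ is a \emph{fork} between $i$ and $j$ given $K$ if $b_{pi}b_{pj}>0$ and
\[
b_{pk}<h_k^{\{i,j\}}(b_p)\qquad\text{for all }k\in K.
\]
\item[(b)] Let $c\in K$ and $b_{pc}b_{qc}>0$. Put $y=b_p/b_{pc}$, $y'=b_q/b_{qc}$ and $u=y\vee y'$. The triple
$(p,q,c)$ is a \emph{collider} between $i$ and $j$ given $K$ if $y_i>y'_i$, $y_j<y_j'$,
\[
u_k<h_k^{\{i,j,c\}}(u)\qquad\text{for all }k\in K\text{ with }y_k\ne y'_k,
\]
and the laws of $b_{pc}Z_p$ and $b_{qc}Z_q$ are not mutually singular.
\end{enumerate}
\end{definition}

The last requirement holds automatically if all noise variables have positive densities. Forks and
colliders then depend on $B$ alone.

\begin{theorem}\label{thm:ML}
Let $\X$ be an ML model \eqref{ml} with an arbitrary coefficient matrix $B$.
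\begin{enumerate}
\item[(a)] If $X_i\ci X_j\mid\X_K$, then there is no fork between $i$ and $j$ given $K$.
\item[(b)] Let the noise be atom-free. Then $\X_I\ci\X_J\mid\X_K$ if and only if there is neither a fork nor a
collider between any $i\in I$ and $j\in J$ given $K$.
\end{enumerate}
In particular, an ML model with atom-free noise is generated on $\D$ if and only if, for all $i\in V$ and
$j\in\pr(i)$, there is neither a fork nor a collider between $i$ and $j$ given $\pa(i)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:context} and \eqref{mar} it suffices to prove three claims. In the second and third the
noise is atom-free.

\emph{A fork $p$ violates (i) with positive probability.}
Put $z_p=1$. For $r\neq p$ choose $z_r>0$ slightly below $\bigwedge b_{pl}/b_{rl}$, where the minimum is over
$l\in\{i,j\}$ with $b_{rl}>0$; choose $z_r$ large if the minimum is infinite. The term $r=p$ in
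$h_k^{\{i,j\}}(b_p)$ equals $b_{pk}$, so the fork inequalities are due to other rows. We obtain
\[
z_rb_{rl}<z_pb_{pl}\quad(r\ne p,\ l\in\{i,j\}),\qquad \bigvee_rz_rb_{rk}>z_pb_{pk}\quad(k\in K).
\]
These inequalities define an open set, which $Z$ hits with positive probability. On this event $\hz_p>Z_p$,
and hence $b_{pl}\hz_p>X_l\ge\ell_l$ almost surely for $l\in\{i,j\}$.

\emph{A collider $(p,q,c)$ violates (ii) with positive probability.}
The rows $p$ and $q$ contribute at most $u_k$ to $h_k^{\{i,j,c\}}(u)$. As before, there is therefore a non-empty open
set $O$ of vectors $(z_r)_{r\ne p,q}$ with
\[
z_rb_{rl}<u_l\quad(r\ne p,q,\ l\in\{i,j,c\}),\qquad \bigvee_{r\ne p,q}z_rb_{rk}>u_k\quad(k\in K,\ y_k\ne y_k').
\]
Put $\xi=b_{pc}Z_p$ and consider the event
\[
g_{pc}(\xi)g_{qc}(\xi)>0,\qquad b_{qc}Z_q<\xi,\qquad (Z_r/\xi)_{r\ne p,q}\in O.
\]
It has positive probability, because the two laws are not mutually singular and the noise has support
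$\R_+$. On this event $X_c=\xi$ and $\X_K\ge\xi u_K$, with strict inequality wherever $y_k\ne y'_k$. Hence
$\hz_pb_p=\xi y$, $\hz_qb_q=\xi y'$ and $H_p=H_q$. This set is the block of $c$, and both $p$ and $q$ are eligible for it.
Every other block is attained by a row $r\ne p,q$. Almost surely this row is eligible, and $\hz_rb_r=Z_rb_r$ is
smaller than $\xi u$ at $i$ and $j$. Since also $y_i'<u_i$ and $y_j<u_j$, we get
$\ell_i<\xi u_i=\xi y_i$ and $\ell_j<\xi u_j=\xi y_j'$. So $p$ reaches $i$ and $q$ reaches $j$.

\emph{If (i) or (ii) fails with positive probability, then there is a fork or a collider.}
Fix an $x>0$ at which one of them fails and Lemma~\ref{lem:cond} holds. The law of $X_c$ is absolutely
continuous with respect to $\nu_c$. So we may assume that, whenever $p,q$ are eligible for a block containing $c$, the laws
of $b_{pc}Z_p$ and $b_{qc}Z_q$ are not mutually singular. Let
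$\Y_\beta=\{\hz_rb_r: r\text{ eligible for }\beta\}$. Its elements equal $x$ on $\beta$ and are smaller than $x$ on
$K\setminus\beta$. Moreover, $\ell_l=\bigvee_\beta\bigwedge_{y\in\Y_\beta}y_l$ for $l\in\{i,j\}$. Let $t\ge\ell_j$ be
minimal such that every $\Y_\beta$ contains a vector $y^\beta$ with
\[
y^\beta_i\le\ell_i,\qquad y^\beta_j\le t.
\]

Suppose that $t=\ell_j$ and that a row $p$ reaches $i$ and $j$. For a suitable $z<\hz_p$, the vector $y=zb_p$ has
$y_i>\ell_i$, $y_j>\ell_j$ and $y_K<x$. For $k$ in a block $\beta$ we get $h^{\{i,j\}}_k(y)\ge y^\beta_k=x_k>y_k$.
As $h$ is homogeneous, $p$ is a fork.

In all other cases there are a block $\beta$ and $y,y'\in\Y_\beta$ with
\begin{equation}\label{pair}
y_i>\ell_i\ge y_i',\qquad y_j'>\ell_j\ge y_j,\qquad y'_j\ge t.
\end{equation}
Indeed, if $t=\ell_j$, then (i) holds and (ii) fails, which gives \eqref{pair}. If $t>\ell_j$, then by
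minimality there is a block $\beta$ in which $y_i\le\ell_i$ forces $y_j\ge t$. Take $y'=y^\beta$ and any
$y\in\Y_\beta$ with $y_j\le\ell_j$.

Put $u=y\vee y'$ and let $c\in\beta$. We have $y=y'$ on $\beta$. If $k$ lies in another block $\gamma$, then
$y^\gamma\le u$ on $\{i,j,c\}$, so that $h_k^{\{i,j,c\}}(u)\ge y^\gamma_k=x_k>u_k$. Dividing by $x_c$, we see that the
rows of $y$ and $y'$ form a collider with $c$.
\end{proof}

\begin{example}[Continuation of Example~\ref{ex:diamond}]
Assume positive noise densities and consider the nodes $1$ and $4$ given $\{2,3\}$. Only row $1$ can be a
fork, and it is one if and only if $b>\theta_2\vee\theta_3$. A collider with $c=2$ must use the rows $1$ and
$2$, and it exists if and only if $\theta_2>b\vee\theta_3$. The case $c=3$ is symmetric. Hence $\X$ is generated on
the diamond if and only if
\[
b=\theta_2\vee\theta_3\qquad\text{or}\qquad b<\theta_2=\theta_3 .
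\]
\end{example}

\begin{remark}\label{rem:sharp}
(1) For noise with positive densities, direct evaluation of Definition~\ref{def:fc} decides in $O(m^3d^4)$
operations whether $\X$ is generated on $\D$.

(2) The non-singularity condition is needed. If $Z_1,Z_2,Z_3$ have atom-free, pairwise singular laws, then
$Z_1\vee Z_2\vee Z_3$ reveals which variable is largest, and $Z_1$ and $Z_2$ are conditionally independent given
this maximum.

(3) Part (b) fails for noise with atoms. For $\X=(Z_1,Z_3,Z_1\vee Z_2,Z_2\vee Z_3)$ there is no fork or
collider between $1$ and $2$ given $\{3,4\}$. If all $Z_r$ have an atom at $1$, then the events $\{Z_1=1\}$ and
$\{Z_3=1\}$ are nevertheless positively correlated given $X_3=X_4=1$.
\end{remark}

We now compare with \cite{GK}; atoms are allowed here. By \cite[Theorem~5.3]{GK}, an edge $k\to i$ of the
minimum ML DAG $\D^B$ satisfies $b_{ki}>0$ and $b_{ki}>b_{kl}b_{li}/b_{ll}$ for all $l\ne k,i$. Part (b) below is close
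to the skeleton retrieval from separation statements in \cite{AHN}.

\begin{corollary}\label{cor:GK}
\begin{enumerate}
\item[(a)] Let the sign pattern of $B$ be the reachability matrix of $\D$. If $\X$ is generated on $\D$, then
$B\le A\vee B\odot A_0$. Thus \eqref{fpe} holds if and only if $\X$ is generated on $\D$ and $B\ge B\odot A_0$.
\item[(b)] Let $\X$ be a recursive ML model. Nodes that are adjacent in $\D^B$ are adjacent in every DAG on which
$\X$ is generated. So no such DAG has fewer edges than $\D^B$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The inequality for the entry $b_{ji}$ is trivial unless $j$ is an ancestor but not a parent of $i$. In that
case $j\in\pr(i)$, so row $j$ is not a fork between $i$ and $j$ given $\pa(i)$. Hence
$b_{jk}\ge h_k^{\{i,j\}}(b_j)>0$ for some $k\in\pa(i)$. Then $b_{kj}=0$, and row $k$ gives
$h_k^{\{i,j\}}(b_j)\ge b_{kk}b_{ji}/b_{ki}$. Therefore $b_{ji}\le b_{jk}b_{ki}/b_{kk}\le(B\odot A_0)_{ji}$. For the last
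assertion recall that \eqref{fpe} makes $\X$ a recursive ML model on $\D$.

(b) Let $k\to i$ be an edge of $\D^B$ and $l\ne k,i$. If $b_{kl}>0$, then $b_{lk}=0$, and row $l$ gives
$h_l^{\{k,i\}}(b_k)\ge b_{ll}b_{ki}/b_{li}>b_{kl}$, where the quotient is $\infty$ if $b_{li}=0$. So row $k$ is a fork between $k$ and $i$ given any
$K$. By \eqref{mar}, however, two non-adjacent nodes are conditionally independent given the parents of the later one.
\end{proof}

\section{The hitting partition of a max-stable model}\label{s4}

From now on $\X$ is max-stable with non-degenerate margins. Increasing transformations of the margins do
not affect conditional independence. We may therefore assume that $\X=\bigvee_{y\in\Pi}y$, where $\Pi$ is a
Poisson process on $\E=\R_+^d\setminus\{0\}$ whose intensity $\Lambda$, the \emph{exponent measure}, satisfies
$\Lambda(tO)=t^{-1}\Lambda(O)$ and $0<\Lambda(y_i>1)<\infty$; see \cite[Chapter~5]{R}.

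Fix $K$. We use the following result of \cite[Sections~2 and~3]{DE13}. Almost surely each $X_k$, $k\in K$, is attained by
exactly one point of $\Pi$. Grouping the nodes by this point gives the \emph{hitting partition} $\Theta$ of $K$ and the
\emph{hitting points} $y^\beta$, $\beta\in\Theta$. On $\{\Theta=\tau\}$ the hitting points have the law
\begin{equation}\label{mecke}
e^{-\bar\Lambda(x)}\prod_{\beta\in\tau}\mathbf 1\{y^\beta_{K\setminus\beta}<x_{K\setminus\beta}\}\,\Lambda(dy^\beta),
\end{equation}
where $x\in(0,\infty)^K$ is given by $x_\beta=y^\beta_\beta$ and $\bar\Lambda(x)=\Lambda(\{y_K<x\}^c)<\infty$. Given the hitting
points, the remaining points form a Poisson process with intensity $\Lambda$ restricted to $\{y_K<x\}$.

Let $\Lambda_\beta$ be the $\sigma$-finite measure $\Lambda(y_\beta\in\cdot)$ on $(0,\infty)^\beta$, and put
$\mu_\tau=\bigotimes_{\beta\in\tau}\Lambda_\beta$. By \eqref{mecke}, the measure $\rho_\tau=\PP(\X_K\in\cdot\,,\Theta=\tau)$
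satisfies $\rho_\tau\ll\mu_\tau$. The measures $\mu_\tau$ may be singular to each other in complicated ways. Nevertheless, at almost every
$x$ one of them can serve as reference measure. We write $\sigma\le\tau$ if $\sigma$ refines $\tau$, and
$\tau\wedge\tau'$ for the coarsest common refinement.

\begin{lemma}\label{lem:finest}
There are disjoint Borel sets $\Omega_\sigma$, indexed by the partitions of $K$ and covering almost all $x$, such that
$\rho|_{\Omega_\sigma}\ll\mu_\sigma$, and $\rho_\tau(\Omega_\sigma)=0$ unless $\sigma\le\tau$.
\end{lemma}

\begin{proof}
By Lebesgue's decomposition there are sets $C_\tau$ with $\mu_\tau(C_\tau^c)=0$ and $\rho|_{C_\tau}\ll\mu_\tau$. Since
$\rho_\tau$ is carried by $C_\tau$, these sets cover almost all $x$. By Lemma~\ref{lem:meet}, the restriction of $\rho$ to
$C_\tau\cap C_{\tau'}$ is absolutely continuous with respect to $\mu_{\tau\wedge\tau'}$. Thus
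$C_\tau\cap C_{\tau'}\subseteq C_{\tau\wedge\tau'}$ up to a $\rho$-null set. For almost every $x$ the family
$\{\tau:x\in C_\tau\}$ therefore has a least element. Let $\Omega_\sigma$ be the set where this element is $\sigma$.
\end{proof}

Fix $\sigma$ and call its blocks \emph{cells}. In the rest of this section and in the next, $\beta,\gamma,\delta$ denote unions of
cells. Let $\mu^\beta$ be the product of the measures $\Lambda_\gamma$ over the cells $\gamma\subseteq\beta$. Choose a $\mu^\beta$-null
set $M_\beta$ off which $\Lambda_\beta\ll\mu^\beta$. By disintegration there are finite measures $\kappa_\beta(u,\cdot)$ on $\E$,
carried by $\{y_\beta=u\}$, such that
\[
\Lambda\big(O\cap\{y_\beta\in(0,\infty)^\beta\setminus M_\beta\}\big)=\int\kappa_\beta(u,O)\,\mu^\beta(du).
\]
Define
\[
w_\beta(x,O)=\kappa_\beta\big(x_\beta,\,O\cap\{y_{K\setminus\beta}<x_{K\setminus\beta}\}\big),\qquad
w_\emptyset(x,O)=\Lambda(O\cap\{y_K<x\}).
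\]
We drop the argument $x$ when it is fixed. For $\mu_\sigma$-almost every $x$ we have $x_\beta\notin M_\beta$ for all $\beta$. Hence,
on $\Omega_\sigma$, formula \eqref{mecke} becomes $e^{-\bar\Lambda(x)}\prod_{\beta\in\tau}w_\beta(x,dy^\beta)\,\mu_\sigma(dx)$. So for almost
every $x\in\Omega_\sigma$ the law $\PP_x$ of $\Pi$ is as follows:
\begin{equation}\label{gibbs}
\PP_x\big(\Theta=\tau,\ y^\beta\in O_\beta\text{ for }\beta\in\tau\big)\ \propto\ \prod_{\beta\in\tau}w_\beta(O_\beta),
\qquad\tau\ge\sigma,
\end{equation}
and the remaining points form an independent Poisson process with intensity $w_\emptyset$.

Homogeneity forces the positivity of these weights to pass to subsets.

\begin{lemma}\label{lem:hered}
Let $O\subseteq\E$ be a Borel set and $\gamma\subseteq\beta$, where $\gamma$ may be empty. For $\mu_\sigma$-almost every $x$,
\[
w_\beta(x,O)>0\quad\text{implies}\quad w_\gamma(x,O)>0.
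\]
\end{lemma}

\begin{proof}
Let $\delta=\beta\setminus\gamma\ne\emptyset$, and write $x=(u,v,z)$ for the coordinates in $\gamma$, $\delta$ and $K\setminus\beta$.
Fix $v$ and $z$. For every Borel set $C\subseteq(0,\infty)^\gamma\setminus M_\gamma$,
\begin{align*}
\int_Cw_\gamma((u,v,z),O)\,\mu^\gamma(du)&=\Lambda\big(O\cap\{y_\gamma\in C,\ y_\delta<v,\ y_{K\setminus\beta}<z\}\big)\\
&\ge\int_C\int_{\{v'<v\}}w_\beta((u,v',z),O)\,\mu^\delta(dv')\,\mu^\gamma(du).
\end{align*}
For $\gamma=\emptyset$ the outer integrals are absent. By Fubini's theorem, $\mu_\sigma$-almost every $x$ satisfies
\begin{equation}\label{dom}
w_\gamma((u,v,z),O)\ge\int_{\{v'<v\}}w_\beta((u,v',z),O)\,\mu^\delta(dv').
\end{equation}
Let $N$ be the set of all $x$ which satisfy \eqref{dom} and $w_\gamma(x,O)=0<w_\beta(x,O)$. Let $N'$ be its section at
fixed $u$ and $z$. By \eqref{dom}, $\mu^\delta(\{v'\in N':v'<v\})=0$ for every $v\in N'$. Lemma~\ref{lem:anti} gives
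$\mu^\delta(N')=0$, and so $\mu_\sigma(N)=0$.
\end{proof}

\section{Max-stable models leading to a recursive SEM}\label{s5}

The following graph records which nodes can be influenced by one and the same Poisson point.

\begin{definition}\label{def:G}
Given $\X_K=x$, a point $y\in\E$ \emph{reaches} $k\in K$ if $y_k=x_k$, and it reaches $i\notin K$ if $y_i>\ell_i(x)$.
The \emph{context graph} $G_K(x)$ is the undirected graph on $V$ in which two nodes are adjacent if, with positive
$\PP_x$-probability, some point of $\Pi$ reaches both. In any graph on $V$, we say that $I$ and $J$ are \emph{connected through}
$K$ if there is a path from $I$ to $J$ all of whose inner nodes lie in $K$.
\end{definition}

\begin{theorem}\label{thm:MS}
Let $\X$ be max-stable. For almost every $x$, the vectors $\X_I$ and $\X_J$ are independent given $\X_K=x$ if and only if
$I$ and $J$ are not connected through $K$ in $G_K(x)$.

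In particular, $\X$ is generated on $\D$ if and only if, for every $i\in V$, almost surely $\{i\}$ and $\pr(i)$ are not
connected through $\pa(i)$ in $G_{\pa(i)}(\X_{\pa(i)})$.
\end{theorem}

We first prove the combinatorial statement which excludes cancellation. Let $\sigma$ be a set of $n$ cells. For numbers
$v_\beta$, indexed by the non-empty unions of cells, put
\[
Q_\lambda(v)=\sum_{\tau\ge\sigma}\lambda^{|\tau|}\prod_{\beta\in\tau}v_\beta .
\]

\begin{lemma}\label{lem:switch}
Let $w_\beta,a_\beta,a'_\beta\ge0$ with $a_\beta+a_\beta'\le w_\beta$, and let $a_\gamma\vee a'_\gamma<w_\gamma$ for all cells $\gamma$.
Suppose that for each of the families $w,a,a'$, positivity at $\beta$ implies positivity at all non-empty unions of cells within
$\beta$. Let $\Gamma$ be the graph on the cells with an edge between $\gamma$ and $\gamma'$ if $w_{\gamma\cup\gamma'}>0$. Let
$U$ and $W$ be the sets of cells with $a_\gamma>0$ and $a_\gamma'>0$, respectively. If $U$ and $W$ have finite distance $L\geq0$ in
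$\Gamma$, then
\[
\Delta(\lambda)=Q_\lambda(w-a-a')\,Q_\lambda(w)-Q_\lambda(w-a)\,Q_\lambda(w-a')
\]
is not the zero polynomial.
\end{lemma}

\begin{proof}
If $L=0$, the coefficient of $\lambda^{2n}$ is
\[
\prod_{\gamma\in\sigma}\big((w_\gamma-a_\gamma)(w_\gamma-a'_\gamma)-a_\gamma a_\gamma'\big)-\prod_{\gamma\in\sigma}(w_\gamma-a_\gamma)(w_\gamma-a'_\gamma).
\]
The factors of the first product are non-negative, those of the second are positive, and $a_\gamma a'_\gamma>0$ for some
$\gamma$. So the coefficient is negative.

Let $L\ge1$. If $a_\beta>0$, then all cells of $\beta$ lie in $U$, and if $a_\beta'>0$, then they all lie in $W$. In particular,
$a_\beta a_\beta'=0$. We only need partitions with $w(\tau)=\prod_{\beta\in\tau}w_\beta>0$; their blocks are cliques of $\Gamma$. Put
$p(\tau)=\prod_{\beta\in\tau}(1-a_\beta/w_\beta)$ and $q(\tau)=\prod_{\beta\in\tau}(1-a'_\beta/w_\beta)$. Expanding and symmetrizing gives
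\begin{equation}\label{replica}
\Delta(\lambda)=\frac12\sum_{\tau,\tau'}\lambda^{|\tau|+|\tau'|}\,w(\tau)w(\tau')\,\big(p(\tau)-p(\tau')\big)\big(q(\tau)-q(\tau')\big).
\end{equation}
The \emph{components} of a pair $(\tau,\tau')$ are the blocks of the finest partition that is coarser than both. Call the pair
\emph{linked} if some component contains a cell of $U$ and a cell of $W$.

In a pair which is not linked, exchange the blocks of $\tau$ and $\tau'$ within all components containing a cell of $W$. This is an
involution. It preserves $|\tau|+|\tau'|$, $w(\tau)w(\tau')$, $p(\tau)$ and $p(\tau')$, and it exchanges $q(\tau)$ and $q(\tau')$.
Hence these pairs contribute zero to \eqref{replica}.

Now take a linked pair. Write $\|\beta\|$ for the number of cells in $\beta$. Then
\[
2n-|\tau|-|\tau'|=\sum_{\beta\in\tau}(\|\beta\|-1)+\sum_{\beta\in\tau'}(\|\beta\|-1).
\]
A component with $e$ cells contributes at least $e-1$ to the right-hand side. A linking component is connected in $\Gamma$, so it has
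at least $L+1$ cells. Thus $|\tau|+|\tau'|\le2n-L$.

Suppose that equality holds. Then the linking component consists of the cells $\gamma_0,\dots,\gamma_L$ of a shortest path from $U$ to
$W$, and all other components are single cells. A shortest path has no chords, so the blocks within it are cells or edges of the path.
Each edge must occur, and it occurs exactly once. Consecutive edges overlap, so the edges belong alternately to $\tau$ and $\tau'$.
Conversely, every shortest path gives rise to such pairs.

On this path only $\gamma_0$ lies in $U$ and only $\gamma_L$ lies in $W$, so $a$ and $a'$ vanish on its edges. The value of $p$ is
therefore $\prod_{\gamma\in U\setminus\{\gamma_0\}}(1-a_\gamma/w_\gamma)>0$ for the partition containing the first edge, and it is strictly smaller for the
other partition. Likewise, $q$ is strictly larger for the partition containing the last edge. These two edges lie in the same partition if
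and only if $L$ is odd. Hence all terms of degree $2n-L$ that come from linked pairs are non-zero and have the sign $(-1)^{L-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MS}]
Fix $x\in\Omega_\sigma$ such that \eqref{gibbs} holds, and such that the implication in Lemma~\ref{lem:hered} holds for the countably
many sets
\[
\E,\qquad\{y_i\le s\},\qquad\{y_i>s\},\qquad\{y_i>s,\ y_j>t\}
\]
with $i,j\notin K$ and rational $s,t>0$. Almost every $x$ qualifies. Some partition has positive weight, so $w_\gamma(\E)>0$ for every
cell $\gamma$. Hence every non-empty $\beta$ with $w_\beta(\E)>0$ is a block of $\Theta$ with positive probability. By
Lemma~\ref{lem:hered}, the edges of $G_K(x)$ are as follows.
\begin{enumerate}
\item[(1)] Two nodes of $K$ are adjacent if and only if they lie in one cell, or in cells $\gamma,\gamma'$ with $w_{\gamma\cup\gamma'}(\E)>0$.
\item[(2)] A node $i\notin K$ is adjacent to a node of the cell $\gamma$ if and only if $w_\gamma(y_i>\ell_i)>0$.
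\item[(3)] Two nodes $i,j\notin K$ are adjacent if and only if $w_\emptyset(y_i>\ell_i,\,y_j>\ell_j)>0$.
\end{enumerate}
For rational $s>\ell_i$, some partition satisfies $\prod_\beta w_\beta(y_i\le s)>0$. So we also have
\begin{equation}\label{low}
w_\gamma(y_i\le s)>0\qquad\text{for every cell }\gamma .
\end{equation}

\emph{Separation implies independence.}
Let $K_1$ be the set of nodes of $K$ that are connected to $I$ through $K$, and let $K_2=K\setminus K_1$. Both are unions of cells, and
every $\beta$ with $w_\beta(\E)>0$ lies in one of them. By \eqref{gibbs}, the hitting points of blocks in $K_1$ and those of blocks in
$K_2$ are independent. Almost surely the former do not reach $J$, and the latter do not reach $I$. Among the remaining points, those reaching
$I$ and those reaching $J$ are disjoint, and hence form independent Poisson processes. Now $X_i$ is the maximum of $\ell_i$ and the values $y_i$ of
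the points reaching $i$. So $\X_I$ and $\X_J$ are independent under $\PP_x$.

\emph{Connection implies dependence.}
It suffices to treat $I=\{i\}$ and $J=\{j\}$. For $\lambda>0$ define $\PP_x^\lambda$ by \eqref{gibbs} with all $w_\beta$, including
$w_\emptyset$, multiplied by $\lambda$. By \eqref{mecke}, this is the conditional law in the model with exponent measure $\lambda\Lambda$, and the
law $\rho^\lambda$ of $\X_K$ in that model is equivalent to $\rho$. Neither $\ell_i,\ell_j$ nor the context graph depend on $\lambda$.

Suppose that $i$ and $j$ are connected through $K$ in $G_K(x)$. We claim that $X_i$ and $X_j$ are independent under $\PP_x^\lambda$ for at most countably
many $\lambda$. For rational $s>\ell_i$ and $t>\ell_j$ put
\[
w_\beta=w_\beta(\E),\quad a_\beta=w_\beta(y_i>s),\quad a_\beta'=w_\beta(y_j>t),\quad
v_\beta=w_\beta(y_i\le s,\,y_j\le t),
\]
and $\eta=w_\emptyset(y_i>s,\,y_j>t)<\infty$. By (1)--(3) we can choose $s$ and $t$ so close to $\ell_i$ and $\ell_j$ that $\eta>0$, or the sets
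$U$ and $W$ of Lemma~\ref{lem:switch} have finite distance. We have
\[
\PP_x^\lambda(X_i\le s,\,X_j\le t)=\frac{Q_\lambda(v)}{Q_\lambda(w)}\exp\big(-\lambda\,w_\emptyset(y_i>s\text{ or }y_j>t)\big),
\]
and similar formulas for the margins. So the events $\{X_i\le s\}$ and $\{X_j\le t\}$ are independent if and only if
\begin{equation}\label{anal}
e^{\lambda\eta}\,Q_\lambda(v)\,Q_\lambda(w)=Q_\lambda(w-a)\,Q_\lambda(w-a').
\end{equation}
By \eqref{low} the right-hand side is a non-zero polynomial in $\lambda$. If $\eta>0$, the left-hand side vanishes or grows exponentially. If
$\eta=0$, then Lemma~\ref{lem:hered} gives $w_\beta(y_i>s,\,y_j>t)=0$ for all $\beta$. Then $v=w-a-a'$, and Lemma~\ref{lem:switch} applies. In both cases
the two sides of \eqref{anal} are different analytic functions of $\lambda$, which proves the claim.

Let $N_\lambda$ be the set of all $x$ for which $i$ and $j$ are connected through $K$, but $X_i$ and $X_j$ are independent under $\PP_x^\lambda$. Both conditions
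can be tested with rational $s,t$, so they are jointly measurable in $(x,\lambda)$. By the claim and Fubini's theorem, $\rho(N_\lambda)=0$ for
some $\lambda$, and then $\rho^\lambda(N_\lambda)=0$. The Poisson process with intensity $\lambda\Lambda$ has the law of $\lambda\Pi$, and
multiplying all points by $\lambda$ changes neither connection nor independence. Hence $\rho(N_1)=\rho^\lambda(N_\lambda)=0$.

The statement about $\D$ follows from \eqref{mar}.
\end{proof}

Two properties which are not visible in the definition of conditional independence follow. For recursive ML models the first is known
from \cite{AKLT,BFHN}.

\begin{corollary}\label{cor:null}
Let $\X$ be max-stable.
\begin{enumerate}
\item[(a)] $\X_I\ci\X_J\mid\X_K$ holds if and only if $X_i\ci X_j\mid\X_K$ for all $i\in I$ and $j\in J$.
\item[(b)] Two max-stable vectors whose exponent measures have the same null sets satisfy the same conditional independence statements.
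They are therefore generated on the same DAGs.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) holds because a path has only two end nodes. For (b), formula \eqref{mecke} shows that the laws of the hitting points are equivalent in the two
models. Hence so are the laws of $\X_K$ and, for almost every $x$, the conditional laws of the hitting points. The remaining points all
lie below any given positive level with positive probability, so the bounds $\ell_i(x)$ agree. The context graphs then agree as well.
\end{proof}

\section{Single conditioning nodes and densities}\label{s6}

Given one node, conditional independence forces a max-linear structural equation. The stationary Markov case was treated in \cite{DE14}.

\begin{corollary}\label{cor:one}
Let $\X$ be max-stable with exponent measure $\Lambda$. Then $\X_I\ci\X_J\mid X_k$ if and only if, possibly after exchanging $I$ and $J$,
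\[
\X_I=uX_k\vee M
\]
for some $u\in\R_+^I$ and some random vector $M$ independent of $(X_k,\X_J)$.
\end{corollary}

\begin{proof}
Sufficiency is clear. Let $T$ have the law of $y/y_k$ under the normalized restriction of $\Lambda$ to $\{y_k>1\}$. By homogeneity, the hitting
point has the law of $xT$ under $\PP_x$. So $\ell_i(x)=x\operatorname{ess\,inf}T_i$, and $i$ is adjacent to $k$ if and only if $T_i$ is not constant. By
Theorem~\ref{thm:MS}, conditional independence implies that $T_I$ or $T_J$ is constant, say $T_I=u$. Then $y_I=uy_k$ for $\Lambda$-almost all $y$ with
$y_k>0$. There is also no edge between $I$ and $J$. Letting $x\downarrow0$, we obtain $\Lambda(y_k=0,\,y_I\ne0,\,y_J\ne0)=0$. Take for $M$ the maximum of $y_I$
over all points with $y_k=0$.
\end{proof}

Let $G$ be the \emph{dependence graph} of $\X$, in which $i$ and $j$ are adjacent if $X_i$ and $X_j$ are dependent. Equivalently,
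$\Lambda(y_iy_j>0)>0$. Every context graph is a subgraph of $G$. If there is a density, then $G$ contains all the information.

\begin{theorem}\label{thm:ac}
Let $\X$ be max-stable with a Lebesgue density, which need not be positive or continuous. Then $\X_I\ci\X_J\mid\X_K$ if and only if $I$ and $J$ are not
connected through $K$ in $G$. In particular, conditional independence implies independence.

Moreover, $\X$ is generated on $\D$ if and only if, for every $i$, the set $\pa(i)\cup\{i\}$ contains the connected component of $i$ in the subgraph of
$G$ induced by $\{1,\dots,i\}$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and \eqref{mar}. By Theorem~\ref{thm:MS} it remains to show the following: if $i$ and $j$ are connected through
$K$ in $G$, then with positive probability they are so in $G_K(\X_K)$. Passing to a margin, we assume that $V=\{i,j\}\cup K$.

Formula \eqref{mecke}, applied to a set $L\subseteq V$ and the partition with one block, shows that $\Lambda_L$ is absolutely continuous. So on the
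set of points with support $L$, the measure $\Lambda$ has a Lebesgue density $g_L$. The cells are the singletons. Up to a positive factor,
$w_\beta(x,\cdot)$ is the sum over $L\supseteq\beta$ of the measures with densities $g_L(x_\beta,\cdot)$, restricted to
$\{y_{K\setminus\beta}<x_{K\setminus\beta}\}$. Furthermore, $\rho$ has a positive density wherever $w_{\{k\}}(x,\E)>0$ for all $k\in K$. Call a point
$y$ with support $L$ \emph{regular} if it is a Lebesgue density point of $\{g_L>0\}$. Then $\Lambda$-almost all points are regular, and so are their
positive multiples.

We need one observation. Let $y$ be regular with support $L$, and let $x^0\in(0,\infty)^K$ satisfy $y_K\le x^0$ and $y_\beta=x^0_\beta$. Let $O$ be a set of points
$y'$ defined by at most one condition for each $l\in\{i,j\}$, of the form $y'_l\le s$ with $s\ge y_l$, or $y'_l>s$ with $s=y_l>0$. Then
\begin{equation}\label{dens}
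\{x:w_\beta(x,O)>0\}\quad\text{has Lebesgue density one at }x^0.
\end{equation}
To see this, take a small $\varepsilon$. In the coordinates $L\setminus\beta$ there is a cube of side $\varepsilon$, within distance $2\varepsilon$ of $y$ in the maximum norm, on which the
conditions of $O$ hold and the coordinates in $K$ are smaller than those of $x^0$ by more than $\varepsilon$. If $\|x-x^0\|_\infty<\varepsilon$ and
$w_\beta(x,O)=0$, then $g_L(x_\beta,\cdot)$ vanishes almost everywhere on this cube. Since $y$ is regular, the fraction of such $x$ tends to zero with $\varepsilon$.

Let $i=v_0,v_1,\dots,v_n=j$ be a shortest path in $G$. For $l=1,\dots,n$ choose a regular point $y^l$ whose support $L_l$ contains $v_{l-1}$ and $v_l$. The sets
$L_l$ are cliques of $G$. As the path is shortest, $L_l\cap L_{l'}=\emptyset$ for $|l-l'|\ge2$, the node $i$ lies only in $L_1$, and $j$ lies only in $L_n$.
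Rescale $y^2,\dots,y^n$ successively so that
\[
\max_{k\in L_l\cap L_{l+1}}y_k^{l+1}/y^l_k=1,\qquad l=1,\dots,n-1,
\]
and let $k_l\in K$ attain this maximum. For every node of $K$ outside $\bigcup_lL_l$, add a regular point which is positive at that node. Scale the
added points so that they lie below $\bigvee_ly^l$ on $\bigcup_lL_l$. Let $x^0$ be the $K$-part of the maximum of all chosen points, and put
$s=y_i^1$ and $t=y^n_j$.

Each $x_k^0$ is attained by a chosen point, all chosen points satisfy $y_i\le s$ and $y_j\le t$, and $y^l_{k_l}=y^{l+1}_{k_l}=x^0_{k_l}$. By
\eqref{dens}, for all $x$ in a set of positive Lebesgue measure we have $w_{\{k\}}(y_i\le s,\,y_j\le t)>0$ for all $k\in K$, and in addition
\[
w_{\{k_1\}}(y_i>s)>0,\qquad w_{\{k_l,k_{l+1}\}}(\E)>0\quad(1\le l\le n-2),\qquad w_{\{k_{n-1}\}}(y_j>t)>0.
\]
For $n=1$ this display is replaced by $w_\emptyset(y_i>s,\,y_j>t)>0$. The first property shows that the set has positive $\rho$-measure, and that
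$\ell_i\le s$ and $\ell_j\le t$ on it. The others show that $i,k_1,\dots,k_{n-1},j$ is a path in $G_K(x)$.
\end{proof}

Max-infinitely divisible laws also have a Poisson representation, so the context graph makes sense for them. Our last example shows that
Theorem~\ref{thm:MS} does not extend to this class.

\begin{example}[Max-stability cannot be dropped]
Let $(X_1,X_2,X_3)$ have the density
\[
\big(1+\varepsilon(1-2s)(1-2x)\big)\big(1+\varepsilon(1-2t)(1-2x)\big),\qquad(s,x,t)\in(0,1)^3,
\]
so that $X_1\ci X_3\mid X_2$. With $\bar s=1-s$, $\bar x=1-x$ and $\bar t=1-t$, the distribution function is $F=sxt\,P$, where
\[
P=(1+\varepsilon\bar s\bar x)(1+\varepsilon\bar t\bar x)+\varepsilon^2\bar s\bar t x^2/3 .
\]
For small $\varepsilon>0$ the first derivatives of $\log F$ are positive. The derivatives $\partial_s\partial_x\log F$ and $\partial_t\partial_x\log F$ equal
$\varepsilon+O(\varepsilon^2)$, and
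\[
\partial_s\partial_t\log F=\frac{\varepsilon^2x^2}{3P^2},\qquad
\partial_x\partial_s\partial_t\log F=\frac{2\varepsilon^2x}{3P^2}\Big(1-\frac{x\,\partial_xP}{P}\Big)>0 .
\]
Hence $F^\lambda$ is a distribution function for all $\lambda>0$; that is, $F$ is max-infinitely divisible. The last derivative is the density of its exponent measure on
$(0,1)^3$. As $\ell_1=\ell_3=0$, the nodes $1$ and $3$ are adjacent in every context graph, although $X_1\ci X_3\mid X_2$.
\end{example}

\appendix
\section{Auxiliary lemmas}

We keep the notation of Section~\ref{s4}.

\begin{lemma}\label{lem:meet}
If a measure $\nu$ on $(0,\infty)^K$ satisfies $\nu\ll\mu_\tau$ and $\nu\ll\mu_{\tau'}$, then $\nu\ll\mu_{\tau\wedge\tau'}$.
\end{lemma}

\begin{proof}
For $\beta\in\tau$ let $\tilde\mu^\beta$ be the product of the measures $\Lambda_{\beta\cap\beta'}$ over all $\beta'\in\tau'$ meeting $\beta$. Choose a
$\tilde\mu^\beta$-null set $M_\beta$ off which $\Lambda_\beta\ll\tilde\mu^\beta$. The projection of $\Lambda_{\beta'}$ to the coordinates $\beta\cap\beta'$ is at most
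$\Lambda_{\beta\cap\beta'}$. By Fubini's theorem, $\{x:x_\beta\in M_\beta\}$ is therefore null for $\mu_{\tau'}$, and hence for $\nu$. So $\nu$ is carried by
$\prod_{\beta\in\tau}M_\beta^c$. On this set $\nu\ll\mu_\tau\ll\bigotimes_{\beta\in\tau}\tilde\mu^\beta=\mu_{\tau\wedge\tau'}$.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $\mu$ be a $\sigma$-finite measure on $(0,\infty)^\delta$, where $\delta\neq\emptyset$, and suppose that $\mu(tC)=t^{-\alpha}\mu(C)$ for some $\alpha$, all $t>0$ and all Borel sets $C$.
If $N$ is a Borel set with $\mu(\{v'\in N:v'<v\})=0$ for every $v\in N$, then $\mu(N)=0$.
\end{lemma}

\begin{proof}
The open set $O=\bigcup_{v\in N}\{v':v'<v\}$ is already the union of countably many of these sets, so $\mu(N\cap O)=0$. The set $N\setminus O$ meets every ray from the
origin at most once. Hence the sets $t(N\setminus O)$, $t>0$, are pairwise disjoint, and they have measure $t^{-\alpha}\mu(N\setminus O)$. A $\sigma$-finite measure admits only
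countably many disjoint sets of positive measure. Thus $\mu(N\setminus O)=0$.
\end{proof}

\end{document}
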